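# All orbits of promotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct all rectangular Young tableaux, standard or semistandard, that are fixed by a given power of promotion. They are in explicit, promotion-equivariant bijection with tuples of smaller rectangular tableaux, and hence with ribbon tableaux. This solves the problem raised by Purbhoo and Rhee, who treated the minimal orbits, and gives a bijective proof of Rhoades's cyclic sieving theorem. As an application we prove Hopkins's cyclic sieving conjecture for staircase plane partitions of every height.

## 1. Introduction

Let $R$ be the $n\times m$ rectangle, with $n$ rows and $m$ columns. Let $B_N(R)$ be the set of semistandard tableaux of shape $R$ with entries in $[N]=\{1,\dots,N\}$. *Promotion* $\partial$ deletes the 1's, rectifies, subtracts 1 from each entry, and fills the vacated cells with $N$. It satisfies $\partial^N=1$ [Hai92, Shi02]. When $N=mn$, let $\mathcal O_r$ be the set of standard tableaux fixed by $\partial^r$.

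### Previous results

Rhoades [Rho10] proved that the numbers of fixed points are values of $q$-hook formulas at roots of unity. His proof and the later ones [Pur13, FK14, Wes16, ShW20] use canonical bases or algebraic geometry. They count the fixed tableaux without constructing them.

Purbhoo and Rhee [PR17] pointed out that there was no combinatorial proof and no effective description of $\mathcal O_r$. To our knowledge, descriptions have been found only in these cases:

- the minimal orbits, $r=\min(m,n)$ [PR17];
- the half-turn, $r=mn/2$ (see [Pur13] and [PR17, §5]);
- rectangles with a side of length at most four, where promotion is rotation of webs [PPR09, GPPSS23].

Recent work [CKRT26] reduces the orbit length of a given tableau to those of certain subtableaux.

### New results

Write $N=dr$. If $d$ divides $m$ or $n$, the *$d$-quotient* of $R$ consists of $d$ rectangles $R_1,\dots,R_d$:

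- if $d\mid m$, then $R_j$ is $n_j\times (m/d)$, where $\sum n_j=n$ and $n_j\in\{\lfloor n/d\rfloor,\lceil n/d\rceil\}$;
- if $d\mid n$, then $R_j$ is $(n/d)\times m_j$, where $\sum m_j=m$ and $m_j\in\{\lfloor m/d\rfloor,\lceil m/d\rceil\}$.

Empty rectangles are allowed, and we fix any order of the $R_j$. Put
$$X=\{T\in B_N(R):\partial^rT=T\},\qquad Y=B_r(R_1)\times\dots\times B_r(R_d).$$
We regard $y=(T_1,\dots,T_d)\in Y$ as one skew tableau, with the pieces placed corner to corner from southwest to northeast. Let $P(y)$ be its rectification, and put $\partial y=(\partial T_1,\dots,\partial T_d)$.

**Theorem A.** *If $d$ divides neither $m$ nor $n$, then $X$ is empty. Otherwise there is an explicit bijection $\Phi:X\to Y$, computable in both directions in polynomial time, such that:*

1. *$\Phi(\partial T)=\partial\,\Phi(T)$.*
2. *The entries $\le r$ of $T$ form the tableau $P(\Phi(T))$.*
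3. *For $r\ge2$, $\Phi$ is the unique weight-preserving bijection commuting with the affine crystal operators of Section 2.*

Thus the fixed points of a Kirillov–Reshetikhin crystal under a rotation of the affine Dynkin diagram form a tensor product of Kirillov–Reshetikhin crystals.

**Corollary B.** *Let $mn=dr$. If $d$ divides neither $m$ nor $n$, then $\mathcal O_r$ is empty. Otherwise $\Phi$ is a promotion-equivariant bijection from $\mathcal O_r$ to the standard fillings of $(R_1,\dots,R_d)$ by $1,\dots,r$.*

This is the part of Theorem A of weight $(1,\dots,1)$. The Stanton–White bijection [StW85] identifies these fillings with standard $d$-ribbon tableaux of shape $R$. When $d=m\ge n$, the quotient consists of $n$ single boxes, and we recover an equivariant bijection $\mathcal O_n\cong S_n$ as in [PR17]. Section 7 deduces Rhoades's theorem, which is not used in our proofs.

Our second theorem concerns piecewise-linear rowmotion, recalled in Section 7.

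**Theorem C.** *Let $n\ge2$ and $M\ge 0$. The number of plane partitions of staircase shape $(n-1,\dots,1)$, with entries in $\{0,\dots,M\}$, that are fixed by the $c$-th power of rowmotion is the value at $q=e^{\pi\sqrt{-1}\,c/n}$ of the polynomial*
$$\prod_{1\le i\le j\le n-1}\frac{1-q^{2M+i+j}}{1-q^{i+j}}.$$

This was conjectured by Hopkins [Hop20] and independently in [PPSS22]. It was known for $M=1$ [AST13] and $M=2$ [HKP26]. Rush [Rus26] reports that the companion conjecture for minuscule posets has been confirmed. Staircases are not minuscule in general, although the two problems overlap for symmetries of even order.

### Method

The bijection uses only the bracket rule and jeu de taquin. To prove it correct, we represent tableaux by valuations of minors, following Berenstein–Kazhdan [BK00] and Frieden [Fri19]. A symmetric tableau then comes from a periodic difference operator, which factors into $d$ smaller operators.

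The factorization involves roots of unity, so it is not subtraction-free and cannot be tropicalized directly. The key step, Lemma 6, finds an operator that is totally positive as a whole and whose factors have generic valuations. No cancellation then occurs on either side.

## 2. The bijection

Assume $r\ge2$. Consider a skew tableau with entries in $[r]$, and let $1\le i<r$. Read the rows from bottom to top, and match each $i+1$ with a later $i$ as one matches brackets. The unmatched letters form a word $i^{\varphi_i}(i+1)^{\varepsilon_i}$. The operator $e_i$ changes the leftmost unmatched $i+1$ to $i$, and $f_i$ is its partial inverse. Let $\mathrm{wt}_i$ be the number of $i$'s.

On a rectangle or a tuple of rectangles, put $e_0=\partial e_1\partial^{-1}$, and define $f_0,\varepsilon_0,\varphi_0$ likewise. Then $e_i\partial=\partial e_{i+1}$ for all $i\in\mathbb Z/r$ [Shi02].

On $B_N(R)$, the operators $e_i,e_{i+r},\dots,e_{i+(d-1)r}$ commute and do not affect one another's $\varepsilon$ and $\varphi$. On an element of $X$, they all have the same $\varepsilon$ and the same $\varphi$. **On $X$, we write $e_i$ for their product**, and define $f_i$ likewise. These operators preserve $X$. The weight of an element of $X$ is $(\mathrm{wt}_1,\dots,\mathrm{wt}_r)$.

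Put $(a)_+=\max(a,0)$. For an integer *threshold* $a\ge 0$, define the *moves*
$$E_{i,a}=e_i^{(\varepsilon_i-a)_+},\qquad F_{i,a}=f_i^{(\varphi_i-a)_+}.$$

Now suppose $m=d\ell$ and $0<n<N$. A *sweep* applies $E_{r-1,0},\dots,E_{1,0},E_{0,\ell}$, in this order. We define two *ground states*.

- Row $b$ of $x^\circ\in B_N(R)$ has $\ell$ copies of $b+\min(\max(s,0),N-n)$ for each multiple $s$ of $r$ with $b-n\le s<b-n+N$.
- In $y^\circ\in Y$, every column of $T_j$ is the set $\{s_j+1,\dots,s_j+n_j\}$ reduced modulo $r$, where $s_j=n_{j+1}+\dots+n_d$.

**The algorithm.** *Given $T\in X$, apply sweeps until $x^\circ$ is reached, recording the operators $e_i$ used. Apply the corresponding $f_i$, in reverse order, to $y^\circ$. The result is $\Phi(T)$. To compute $\Phi^{-1}$, exchange the roles of $X$ and $Y$.*

We will show that $N^2$ sweeps suffice. The case $d\mid n$ reduces to this one by standardizing and transposing (Section 6).

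**Example.** Let $n=4$, $m=d=3$, $r=4$, and let the quotient consist of columns of heights $1,1,2$. Then $y^\circ$ has reading word $4|3|21$. One sweep gives
$$3|4|21\xrightarrow{e_3}3|3|21\xrightarrow{e_2}2|3|21\xrightarrow{e_1}1|3|21\xrightarrow{e_0}4|3|21.$$
Starting from $x^\circ$, we compute
$$
\begin{matrix}1&5&9\\2&6&10\\3&7&11\\4&8&12\end{matrix}
\xrightarrow{f_0}
\begin{matrix}1&1&5\\2&6&9\\3&7&10\\5&9&11\end{matrix}
\xrightarrow{f_1}
\begin{matrix}1&2&5\\2&6&9\\3&7&10\\6&10&11\end{matrix}
\xrightarrow{f_2}
\begin{matrix}1&3&5\\2&6&9\\3&7&10\\7&11&11\end{matrix}
\xrightarrow{f_3}
\begin{matrix}1&4&5\\2&6&9\\3&8&10\\7&11&12\end{matrix}
$$
The last tableau is $\Phi^{-1}(3|4|21)$, one of the twelve elements of $\mathcal O_4$.

## 3. Tableaux as valuations of minors

This section gives a form of Frieden's geometric crystal [Fri19], with proofs to fix the conventions. We consider $k\times\ell$ tableaux with entries in $[r]$, where $0<k<r$ and $\ell\ge1$. The results will also be applied with $(k,\ell,r)$ replaced by $(n,m,N)$.

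Encode a tableau by the numbers
$$\lambda_{b,j}=\#\{\text{entries}\le j\text{ in row }b\},\qquad 1\le b\le k,\quad b\le j<r-k+b.$$
Outside this range, $\lambda_{b,j}$ is $0$ for $j<b$ and $\ell$ for $j\ge r-k+b$. An *array* is any real vector with the displayed index set.

### Valuations

Let $K$ be the algebraically closed field of Hahn series in $z$ with complex coefficients and real exponents. Let $\operatorname{val}$ be the lowest exponent, and let $K_0$ be the subfield of series with rational exponents.

Call a list of real numbers *independent* if it is linearly independent in the $\mathbb Q$-vector space $\mathbb R/\mathbb Q$. Elements of $K$ with independent valuations are algebraically independent over $K_0$.

A rational function $f$ is *subtraction-free* if it is a ratio of nonzero polynomials with nonnegative integer coefficients. Its tropicalization $f^{\rm trop}$ replaces $+,\times,\div$ by $\min,+,-$. This function is Lipschitz and piecewise linear with integer coefficients. The equality
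$$\operatorname{val}f(\xi)=f^{\rm trop}(\operatorname{val}\xi)$$
holds in each of two situations.

- **(P)** Every argument has a positive real leading coefficient.
- **(G)** One argument has positive integer valuation, and the valuations of the others are independent.

Under (P), leading terms cannot cancel. Under (G), distinct monomials have distinct valuations.

### Coordinates

For $\tau\in K^\times$, let
$$U_r(\tau)=\{u\in K^{\mathbb Z}:u_{s-r}=\tau u_s\text{ for all }s\}.$$
Fix $t\in K$ of valuation $\ell$, and let $V$ be a $k$-dimensional subspace of $U_r((-1)^{k-1}t)$. For a $k$-set $I\subset\mathbb Z$, let $\Delta_I$ be the corresponding minor of a basis of $V$.

Call $I$ *narrow* if $\max I-\min I<r$. Replacing the largest element $s$ of a narrow set by $s-r$ multiplies $\Delta_I$ by $t$. Call $V$ *regular* if all its narrow minors are nonzero. Using intervals of integers, put
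$$D_b(i,j)=\Delta_{(i-k+b,\,i]\,\cup\,(j-b,\,j]}\qquad(0\le b\le k,\ \ b\le j-i\le r-k+b),$$
and $\Lambda_{b,j}=D_{b-1}(0,j)/D_b(0,j)$.

Up to powers of $t$, the $D_b(0,j)$ form the usual rectangles cluster of the Grassmannian. We use the following standard facts ([Pos06], [Fri19, §4]).

- The $\Lambda_{b,j}$ are birational coordinates, and every choice of nonzero values comes from a unique $V$.
- For narrow $I$, the ratio $\Delta_I/\Delta_{(-k,0]}$ is a nonzero Laurent polynomial in $\Lambda$ and $t$ with nonnegative integer coefficients.

Write $p(I)$ for the tropicalization of this ratio, a function of an array. Write $\lambda(V)$ for the array $\operatorname{val}\Lambda$.

Define the $r$-periodic quantities
$$\gamma_i=\frac{\Delta_{[i-k,i-1]}}{\Delta_{[i-k+1,i]}},\qquad
\hat\varepsilon_i=\frac{\Delta_{[i-k+1,i]}}{\Delta_{[i-k+1,i-1]\cup\{i+1\}}},\qquad
\hat\varphi_i=\frac{\hat\varepsilon_i\gamma_i}{\gamma_{i+1}}.$$
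Let $g_i(\alpha)$ replace $u_s$ by $u_s+\alpha u_{s+1}$ for every $s\equiv i\pmod r$. If a narrow set $I$ contains some $s\equiv i$ and no element congruent to $i+1$, then $g_i(\alpha)$ acts by
$$\Delta_I\mapsto\Delta_I+\alpha\,\Delta_{(I\setminus\{s\})\cup\{s+1\}}.\tag{1}$$
It fixes the other narrow minors.

**Lemma 1.** *In the coordinates $\Lambda,t$, the following hold.*

*(a) The shift $(u_s)\mapsto(u_{s+1})$ and its inverse are subtraction-free. On tableaux, the shift tropicalizes to $\partial$, and $\gamma_i,\hat\varepsilon_i,\hat\varphi_i$ tropicalize to $\mathrm{wt}_i,\varepsilon_i,\varphi_i$.*

*(b) The map*
$$(V,\alpha)\mapsto(V',\alpha')=\Big(g_i(\alpha)V,\ \frac{\alpha\hat\varphi_i}{\alpha+\hat\varepsilon_i}\Big)\tag{2}$$
*and its inverse are subtraction-free. On tableaux and integers $a\ge0$, their tropicalizations are respectively*
$$(T,a)\mapsto\big(E_{i,a}T,\ \varphi_i+(a-\varepsilon_i)_+\big),\qquad
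(T,a)\mapsto\big(F_{i,a}T,\ \varepsilon_i+(a-\varphi_i)_+\big).\tag{3}$$

*Proof.* (a) Both shifts permute the narrow minors, so they are subtraction-free.

Put $G_b(j)=\lambda_{1,j}+\dots+\lambda_{b,j}$. This is the tropicalization of $\Delta_{(-k,0]}/D_b(0,j)$. Taking $b=\min(j,k)$ shows that $\gamma_1\cdots\gamma_j$ tropicalizes to the number of entries $\le j$. This proves the claim for $\gamma_i$.

Use primes for $\partial T$. Promotion is a product of Bender–Knuth involutions, so [KB95] gives
$$\lambda'_{b,j}+\lambda_{b,j}=\min(\lambda'_{b-1,j-1},\lambda_{b,j+1})+\max(\lambda'_{b,j-1},\lambda_{b+1,j+1}),$$
where $\lambda'_{0,j-1}=\infty$. Summing over the first $b$ rows, for $0<b<k$ and $b<j<r-k+b$, gives
$$G'_b(j)+G_b(j)=\max\big(G'_b(j-1)+G_b(j+1),\ G'_{b-1}(j-1)+G_{b+1}(j+1)\big).$$
The three-term Plücker relation
$$D_b(1,j+1)D_b(0,j)=D_b(1,j)D_b(0,j+1)+D_{b-1}(1,j)D_{b+1}(0,j+1)\tag{4}$$
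shows that the tropicalization of $\Delta_{(1-k,1]}/D_b(1,j+1)$ satisfies the same recurrence as $G'_b(j)$.

The boundary values agree as well. They are $0$ when $b=0$, they are $b\ell$ when $j=r-k+b$, and they are $\mathrm{wt}_2+\dots+\mathrm{wt}_{j+1}$ when $b=k$ or $b=j$. By induction on $j$, the shift tropicalizes to $\partial$.

Finally, $\hat\varepsilon_1=D_1(0,1)/D_1(0,2)$ tropicalizes to $\lambda_{1,2}-\lambda_{1,1}=\varepsilon_1$. Shifting gives the other $\varepsilon_i$, and $\varphi_i=\varepsilon_i+\mathrm{wt}_i-\mathrm{wt}_{i+1}$.

(b) By (a), we may take $i=1$. Put $c=1+\alpha/\hat\varepsilon_1$. By (1), the only minor $D_b(0,j)$ that changes is $D_1(0,1)$, which is multiplied by $c$. Hence $\Lambda'_{1,1}=\Lambda_{1,1}/c$, and the other coordinates are fixed.

Also $\hat\varepsilon'_1=c\hat\varepsilon_1$ and $\hat\varphi'_1=\hat\varphi_1/c$. Therefore
$$c=1+\frac{\alpha'}{\hat\varphi'_1},\qquad \alpha=\frac{\alpha'\hat\varepsilon'_1}{\alpha'+\hat\varphi'_1},\tag{5}$$
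so the inverse is subtraction-free. Since $e_1$ increases $\lambda_{1,1}$ by one and changes nothing else, (3) follows. ∎

We use these tropicalizations to define weights and moves for all arrays and all real thresholds. The second component in (3) is the threshold *passed on* by the move.

On a tuple of arrays, define $E_{i,a}$ by passing the threshold through $T_d,\dots,T_1$ in turn. Define $F_{i,a}$ by passing it through $T_1,\dots,T_d$. A factor with $0$ or $r$ rows has no coordinates and passes thresholds on unchanged.

These definitions agree with Section 2 on $Y$. Indeed, $E_{i,a}$ changes all unmatched $(i+1)$'s except the rightmost $a$. Among the letters $i+1$ that are unmatched within $(T_1,\dots,T_{d-1})$, it therefore spares the rightmost $\varphi_i(T_d)+(a-\varepsilon_i(T_d))_+$. The argument for $F_{i,a}$ is symmetric, and $i=0$ follows by conjugation.

### Difference operators

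An operator on $K^{\mathbb Z}$ is *monic of order $k$* if it has the form
$$(Lu)_s=u_{s-k}+c_1(s)u_{s-k+1}+\dots+c_k(s)u_s.$$
Let $V\subset K^{\mathbb Z}$ be any $k$-dimensional space for which the minors defining all $\gamma_s$ and $\hat\varepsilon_s$ are nonzero. By Cramer's rule, a unique monic operator $L_V$ of order $k$ kills $V$. Its kernel is $V$, and its matrix in rows and columns $s,s+1$ is
$$(-1)^k\begin{pmatrix}\gamma_s&0\\-\gamma_{s+1}/\hat\varepsilon_s&\gamma_{s+1}\end{pmatrix}.\tag{6}$$

**Lemma 2.** *The operator $g_i(\alpha')L_Vg_i(-\alpha)$ is monic of order $k$ if and only if $\alpha'(\alpha+\hat\varepsilon_s)=\alpha\hat\varphi_s$ for all $s\equiv i\pmod r$. In particular, regular spaces related by (2) satisfy*
$$L_{V'}\,g_i(\alpha)=g_i(\alpha')\,L_V.\tag{7}$$

*Proof.* For each $s\equiv i$, we subtract $\alpha$ times column $s$ from column $s+1$, and add $\alpha'$ times row $s+1$ to row $s$. The lowest nonzero diagonal is unchanged. The only entries that can appear above the main diagonal are those in positions $(s,s+1)$. By (6), such an entry is a nonzero multiple of $\alpha'(\alpha+\hat\varepsilon_s)-\alpha\hat\varphi_s$. The resulting operator kills $g_i(\alpha)V$, which gives (7). ∎

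## 4. Sweeps reach the ground state

The next lemma is an elementary form of the ground-state property of perfect crystals [KKMMNN92].

**Lemma 3.** *Let $(a_i)_{i\in\mathbb Z/r}$ be nonnegative integers with sum $\ell$. A round applies each $E_{i,a_i}$ once, in any order. After $r^2$ rounds, every array becomes the tableau*
$$\lambda_{b,j}=a_{b-k}+a_{b-k+1}+\dots+a_{j-b}.$$
*This tableau has $\mathrm{wt}_i=a_{i-k}+\dots+a_{i-1}$. Each $E_{i,a_i}$ fixes it and passes on the threshold $a_{i-k}$.*

*Proof.* Choose $\psi:\mathbb Z\to\mathbb Z$ with $\psi(s)-\psi(s+1)=a_s$. Then
$$\bar p(I)=p(I)-\sum_{s\in I}\psi(s)$$
depends only on the image of $I$ in $\mathbb Z/r$. We work up to a common additive constant.

Call it a *step* to replace an element $i$ of a subset of $\mathbb Z/r$ by an absent element $i+1$. By (1), $E_{i,a_i}$ replaces $\bar p(I)$ by $\min(\bar p(I),\bar p(I'))$ whenever a step at $i$ takes $I$ to $I'$.

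Any $k$-subset can be taken to any other in at most $2k(r-k)+k^2\le r^2$ steps, by way of $(r-k,r]$ and $(r,r+k]$. After $r^2$ rounds, $\bar p$ therefore equals its initial minimum everywhere.

Substituting $p(I)=\sum_{s\in I}\psi(s)$ in the definitions gives the stated array and weight. It also gives $\varepsilon_i=a_i$ and $\varphi_i=a_{i-k}$. The array satisfies the Gelfand–Tsetlin inequalities, so it is a tableau. ∎

From here to the end of Section 5, assume $r\ge2$, $m=d\ell$ and $0<n<N$. A *large array* is an array with parameters $(n,m,N)$. As on $X$, a move with index $i\in\mathbb Z/r$ acts on a large array as the composite of the moves with indices $i,i+r,\dots,i+(d-1)r$.

**Corollary 4.** *After $N^2$ sweeps, every large array becomes $x^\circ$ and every tuple of arrays becomes $y^\circ$. Moreover, $x^\circ\in X$.*

*Proof.* For a large array, apply Lemma 3 with $a_s=\ell$ when $r\mid s$ and $a_s=0$ otherwise. The result is $x^\circ$. Its function $p(I+r)-p(I)$ is constant, so $\partial^rx^\circ=x^\circ$.

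For a tuple, $T_d$ is in its ground state after $r^2$ sweeps. From then on it passes on the sweep thresholds rotated by $n_d$. Apply Lemma 3 to $T_{d-1}$, and continue. The weight formula identifies the result as $y^\circ$. The total number of sweeps is at most $dr^2\le N^2$. ∎

## 5. Comparing the two sides

### A positive symmetric point

For $1\le b\le n$, put
$$\theta_b=z^{m/N}e^{\pi\sqrt{-1}\,(2b-n-1)/N}.$$
Let $V^+$ be the span of the sequences $(\theta_b^{-s})_{s\in\mathbb Z}$. It lies in $U_N((-1)^{n-1}z^m)$. By the Vandermonde formula, its minors are, up to a common factor,
$$\Delta_I=z^{-(m/N)\sum_{s\in I}s}\prod_{s<s'\text{ in }I}\sin\frac{\pi(s'-s)}N.$$
All its narrow minors thus have positive coefficients. This is the cyclically symmetric point studied in [Kar19].

The number $\theta_b^r$ determines, and is determined by, $b$ modulo $d$. We can therefore label the roots $\tau_1,\dots,\tau_d$ of $\tau^d=(-1)^{n-1}z^m$ so that $\tau_j$ occurs $n_j$ times among the $\theta_b^r$. Each $\tau_j$ has valuation $\ell$. Put
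$$\mathcal Z=\prod_{j=1}^d\mathrm{Gr}\big(n_j,U_r(\tau_j)\big).$$
We identify a point of $\mathcal Z$ with the space $V=V_1\oplus\dots\oplus V_d\subset U_N((-1)^{n-1}z^m)$. Then $V^+\in\mathcal Z$. The variety $\mathcal Z$ is a component of Fraser's cyclic symmetry locus [Fra20].

### Factorization

For $V\in\mathcal Z$, define successively
$$W_d=V_d,\qquad W_j=L_{W_{j+1}}\cdots L_{W_d}V_j\subset U_r(\tau_j).$$
Let $\mathcal Z^\circ$ be the Zariski open set on which each $W_j$ in turn is regular.

For $j'\ne j$, the $r$-periodic operator $L_{W_{j'}}$ is invertible on $U_r(\tau_j)$, because its kernel lies in $U_r(\tau_{j'})$. Hence $V\mapsto(W_1,\dots,W_d)$ is an isomorphism, defined over $K_0$, from $\mathcal Z^\circ$ onto the product of the regular loci.

The product of the $L_{W_j}$ is monic of order $n$ and has kernel $V$. Thus
$$L_V=L_{W_1}\cdots L_{W_d},\qquad \gamma_i(V)=\prod_j\gamma_i(W_j).\tag{8}$$

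If $n_j=0$ or $n_j=r$, then $L_{W_j}$ is the identity or $u\mapsto(u_{s-r}-\tau_ju_s)_s$, respectively. It commutes with every $g_i(\alpha)$, and $\gamma_i(W_j)$ has valuation $0$ or $\ell$. This matches our convention for such factors.

We use the coordinates of Section 3 on $V$ with $t=z^m$, and on $W_j$ with $t=(-1)^{n_j-1}\tau_j$.

- Call $V\in\mathcal Z$ *positive* if its coordinates have positive real leading coefficients. Then put $x(V)=\lambda(V)$.
- For $V\in\mathcal Z^\circ$, put $y(V)=(\lambda(W_1),\dots,\lambda(W_d))$. Call $V$ *generic* if the entries of $y(V)$ are independent.

If $V$ is both positive and generic, then (8), (P) and (G) give
$$\mathrm{wt}\,x(V)=\mathrm{wt}\,y(V).\tag{9}$$

Below, $g_i(\alpha)$ is always the $r$-periodic operator. It acts on $\mathcal Z$, and it is the product of the $N$-periodic operators with indices $i,i+r,\dots,i+(d-1)r$.

**Lemma 5.** *Let $a\in\mathbb R$.*

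*(a) If $V$ is positive, then so is $V'=g_i(z^a)V$, and $x(V')=E_{i,a}\,x(V)$.*

*(b) If $V\in\mathcal Z^\circ$ and the list $(y(V),a)$ is independent, then $V'=g_i(z^a)V$ is generic, and $y(V')=E_{i,a}\,y(V)$.*

*(c) If both hypotheses hold, there is a positive generic $V'$ with $x(V')=F_{i,a}\,x(V)$ and $y(V')=F_{i,a}\,y(V)$.*

*In (b) and (c), the entries of $y(V')$ lie in the rational span of $1$, $a$ and the entries of $y(V)$.*

*Proof.* Part (a) follows from Lemma 1 and (P).

For (b), put $\alpha_d=z^a$, and apply (2) in the form
$$(W_j,\alpha_j)\mapsto(W'_j,\alpha_{j-1}),\qquad j=d,\dots,1.$$
The tropicalization of (2) and its inverse are piecewise linear with integer coefficients. They therefore preserve the rational span of a list modulo $\mathbb Q$. By induction, the list of all array entries together with the current threshold stays independent, and (G) applies at every stage.

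By (7), $L_{W'_{j+1}}\cdots L_{W'_d}\,g_i(\alpha_d)V_j=g_i(\alpha_j)W_j=W'_j$. So the $W'_j$ are the factors of $V'$, which proves (b).

For (c), put $\alpha_0=z^a$ and apply the inverse of (2) to $W_1,\dots,W_d$ in turn. As before, we obtain the factors of a generic $V'$ with $y(V')=F_{i,a}\,y(V)$, and an element $\alpha_d$ with
$$g_i(-\alpha_0)\,L_V\,g_i(\alpha_d)=L_{V'}.$$
Thus $V'=g_i(-\alpha_d)V$. Lemma 2, with both parameters negated, gives
$$\alpha_d=\frac{\alpha_0\,\hat\varepsilon_s(V)}{\alpha_0+\hat\varphi_s(V)}\qquad(s\equiv i\bmod r).$$
By (1), the $d$ commuting $N$-periodic factors of $g_i(-\alpha_d)$ do not affect one another's $\hat\varepsilon$ and $\hat\varphi$. By (5), each of them therefore acts as the inverse of (2) with input $z^a$. Now (P) shows that $V'$ is positive and that $x(V')=F_{i,a}\,x(V)$. ∎

**Lemma 6.** *There are positive generic points $V\in\mathcal Z$ with $(x(V),y(V))$ arbitrarily close to $(x^\circ,y^\circ)$.*

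*Proof.* We push a positive point and a generic point toward the same limit.

*Step 1: a contraction.* Let $H$ multiply $u_s$ by $z^{\bar s}$, where $\bar s\in[r]$ is the residue of $s$. Then $H$ preserves positivity.

It also preserves genericity. Indeed, $L_{HW}=H'L_WH^{-1}$, where $H'$ is a shift of the diagonal operator $H$. So $H$ multiplies each coordinate of each $W_j$ by an integer power of $z$.

Let $V_j^\infty\subset U_r(\tau_j)$ consist of the sequences vanishing at $n_j+1,\dots,r$, and put $V^\infty=\bigoplus V_j^\infty$. If $\Delta_{[1,n_j]}(V_j)\ne0$ for all $j$, then
$$H^cV\longrightarrow V^\infty\qquad(c\to\infty)$$
in the valuation topology. This condition holds for $V^+$, by the Vandermonde formula. It also holds for every generic point, since such a point lies on no proper subvariety defined over $K_0$.

*Step 2: moving the limit into $\mathcal Z^\circ$.* Consider the subgroup of $\prod_j\mathrm{SL}(U_r(\tau_j))$ generated by the one-parameter groups $g_i(K)$. It is closed and connected, and it is a finite product of these groups [Bor91, Proposition 2.2].

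In the coordinates $u_1,\dots,u_r$, their tangent vectors are the matrix units $\mathbf e_{12},\dots,\mathbf e_{r-1,r}$ and $w\mathbf e_{r1}$, with $w=\tau_j^{-1}$ in the $j$-th factor. For an indeterminate $w$, these matrices generate a Lie algebra containing $w\,\mathfrak{sl}_r[w]$. The $\tau_j^{-1}$ are distinct and nonzero, so interpolation shows that our subgroup is the whole product. It is therefore transitive on $\mathcal Z$.

Let $i_1,\dots,i_\nu$ be the indices occurring in a large number of consecutive sweeps, at least $N^2$ of them. If that number is large enough, the map
$$(\alpha_1,\dots,\alpha_\nu)\mapsto g_{i_\nu}(\alpha_\nu)\cdots g_{i_1}(\alpha_1)V^\infty$$
is onto $\mathcal Z$. It is defined over $K_0$. Choose independent numbers $a_1,\dots,a_\nu$, each within $\eta$ of the corresponding sweep threshold. Put
$$g=g_{i_\nu}(z^{a_\nu})\cdots g_{i_1}(z^{a_1}),\qquad \mathbf E=E_{i_\nu,a_\nu}\cdots E_{i_1,a_1}.$$
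The parameters $z^{a_1},\dots,z^{a_\nu}$ are algebraically independent over $K_0$. Hence $gV^\infty\in\mathcal Z^\circ$.

*Step 3: comparison.* Choose a generic $V^*$ such that $(y(V^*),a_1,\dots,a_\nu)$ is independent. By Step 1 and Lemma 5, $gH^cV^+$ is positive and $gH^cV^*$ is generic for every $c$. Both sequences converge to $gV^\infty$.

In the valuation topology, $\mathcal Z^\circ$ is open and $y$ is locally constant on it. So for large $c$,
$$y(gH^cV^+)=y(gV^\infty)=y(gH^cV^*).$$
Thus $V=gH^cV^+$ is both positive and generic. Moreover,
$$x(V)=\mathbf E\,x(H^cV^+),\qquad y(V)=\mathbf E\,y(H^cV^*).$$
With the exact sweep thresholds, the right sides would be $x^\circ$ and $y^\circ$, by Corollary 4. Moves are Lipschitz in their thresholds, uniformly in the arrays. Hence the errors are $O(\eta)$, uniformly in $c$ and $V^*$. ∎

**Proposition 7.** *For every finite sequence $\mathbf M$ of moves, $\mathrm{wt}(\mathbf Mx^\circ)=\mathrm{wt}(\mathbf My^\circ)$.*

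*Proof.* Take $V$ from Lemma 6. Perturb the thresholds of $\mathbf M$ so that, together with the entries of $y(V)$, they are independent. Call the new sequence $\mathbf M'$. Repeated use of Lemma 5, followed by (9), gives
$$\mathrm{wt}(\mathbf M'x(V))=\mathrm{wt}(\mathbf M'y(V)).$$
Both sides are continuous in the arrays and thresholds. Let the perturbation tend to zero and let $(x(V),y(V))$ tend to $(x^\circ,y^\circ)$. ∎

## 6. Proof of Theorem A

For $r\ge2$, the crystal $Y$ is connected, as is every tensor product of crystals of rectangular tableaux [AK97, Shi02]. Exactly one of its elements has weight equal to the sum of the highest weights of the factors. Hence $Y$ has no nontrivial weight-preserving automorphism. This proves the uniqueness in (3).

### The case $d\mid m$

If $n>N$, both $X$ and $Y$ are empty. If $n=N$, both are singletons and the assertions are clear. Assume $n<N$ and, for now, $r\ge2$.

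The numbers $\varepsilon_i$ and $\varphi_i$ can be read from the changes of weight under $E_{i,0}$ and $F_{i,0}$. When $e_i$ or $f_i$ is defined, it is the move $E_{i,\varepsilon_i-1}$ or $F_{i,\varphi_i-1}$. By Proposition 7 and induction, a word $w$ in the operators $e_i,f_i$ is therefore defined on $x^\circ$ exactly when it is defined on $y^\circ$. In that case $wx^\circ$ and $wy^\circ$ have the same weight, the same $\varepsilon_i$ and the same $\varphi_i$.

Write $wx^\circ\sim wy^\circ$. By Corollary 4, every element of $X$ and of $Y$ occurs in this relation.

Suppose $x\sim y$ and $x\sim y'$. The sweeps apply the same sequence of operators to $x$, $y$ and $y'$, and take both $y$ and $y'$ to $y^\circ$. Each $e_i$ is injective, so $y=y'$. The same argument applies with $X$ and $Y$ exchanged.

Thus $\sim$ is the graph of a crystal isomorphism $\Phi$, which proves (3). It is computed by the algorithm of Section 2, using a word of at most $N^2rm$ operators.

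The map $\partial^{-1}\Phi\partial$ is also a weight-preserving crystal isomorphism, so uniqueness gives (1).

For (2), note that both $T\mapsto T|_{\le r}$ and $y\mapsto P(y)$ commute with $e_1,\dots,e_{r-1}$. A straight-shape tableau on which none of these operators is defined is determined by its weight. Raising $T$ and $\Phi(T)$ as far as possible by these operators therefore proves (2).

The case $r=1$ is the part of the case $r=2$ with $\mathrm{wt}_2=0$, after the unused letters are deleted.

### The case $d\mid n$

Put $\rho=mn/d$. Apply the previous case to standard tableaux of the transposed shape, and transpose back. This gives a bijection $\Psi$ from $\mathcal O_\rho$ to the standard fillings of $(R_1,\dots,R_d)$, satisfying (1) and (2).

Standardization numbers equal entries from left to right and commutes with jeu de taquin. For a rectangle or a tuple of rectangles,
$$\mathrm{std}(\partial T)=\partial^{\,\mathrm{wt}_1(T)}\,\mathrm{std}(T).$$
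Indeed, on both sides the old entries are rectified, and the new entries fill the ends of the bottom rows in increasing order.

Fix a weight $\beta=(\beta_1,\dots,\beta_r)$ with sum $\rho$. The $d$ blocks of $\rho$ consecutive entries of any $S\in\mathcal O_\rho$ have the same rectification, up to relabelling. They therefore have the same descents.

It follows that standardization identifies the elements of $X$ of weight $\beta$ with those $S\in\mathcal O_\rho$ for which every descent of $S|_{\le\rho}$ is a partial sum of $\beta$. It identifies the elements of $Y$ of weight $\beta$ with the standard fillings whose rectification satisfies the same condition. By (2), $\Psi$ matches these two sets. So
$$\mathrm{std}\,\Phi(T)=\Psi(\mathrm{std}\,T)$$
defines a weight-preserving bijection $\Phi$ satisfying (1) and (2).

For (3), we use three standard facts about dual equivalence [Hai92, vL01].

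- Skew tableaux are dual equivalent exactly when they are connected by the operators $e_i,f_i$ with $i\neq0$.
- A tableau is determined by its dual equivalence class and its rectification.
- Dual equivalence is unaffected by standardization, and by transposition of standard tableaux.

All $d$ blocks of an element of $X$ have the same rectification. Hence two elements of $X$ are connected by the operators with $i\ne0$ exactly when their corresponding blocks are dual equivalent.

In the case $d\mid m$, the bijection therefore matches blockwise dual equivalence on $X$ with dual equivalence on $Y$. This property passes to $\Psi$ and then to the new $\Phi$. Together with (2), it shows that $\Phi$ commutes with $e_i,f_i$ for $i\ne0$. Property (1) gives $i=0$.

### Emptiness

Suppose $T\in X$ and $d\nmid n$. Write $n=\kappa d+\sigma$ with $0<\sigma<d$. Then $n<N$ and $\kappa<r$. We show that $d\mid m$.

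Let $p$ be the integer-valued function attached to $T$ in Section 3, and put
$$\bar p(I)=p(I)+\frac mN\sum_{s\in I}s.$$
This depends only on the image of $I$ in $\mathbb Z/N$. By Lemma 1(a), $\bar p(I+r)-\bar p(I)$ is constant. The constant is zero, since translation by $r$ has finite order.

Let $C\subset\mathbb Z/N$ be the union of the residue classes $1,\dots,\kappa$ modulo $r$. For $0\le b\le\sigma$ and $0\le c\le d-\sigma$, put
$$A_{b,c}=(b-\sigma,0]\cup(c,c+b]\subset\mathbb Z/d,\qquad v(b,c)=\bar p(C\cup rA_{b,c}).$$
On the boundary of this range, $A_{b,c}$ is a cyclic interval, so $v$ is constant there. Subtract that constant from $v$. In the interior, the three-term Plücker relation, as in (4), and translation invariance give
$$2v(b,c)=\min\big(v(b-1,c)+v(b+1,c),\ v(b,c-1)+v(b,c+1)\big).$$

In particular $v$ is convex in $b$, so $v\le0$. If the minimum of $v$ were negative, a minimizer with $b+c$ largest would be interior and would violate the equation. Hence $v=0$.

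The sets defining $v(1,0)$ and $v(1,1)$ differ by moving one element by $r$. Therefore
$$0=v(1,1)-v(1,0)\in \frac md+\mathbb Z,$$
and $d\mid m$. This completes the proof of Theorem A. ∎

## 7. Cyclic sieving

Let $\zeta$ be a primitive $d$-th root of unity, and put $[k]_w=1+w+\dots+w^{k-1}$. We use the following evaluation. If two multisets $A,B$ of positive integers agree modulo $d$, then
$$\lim_{q\to\zeta}\frac{\prod_{a\in A}(1-q^a)}{\prod_{b\in B}(1-q^b)}
=\frac{\prod_{a\in A,\ d\mid a}a}{\prod_{b\in B,\ d\mid b}b}>0.\tag{10}$$

### Rhoades's theorem

Let $h$ and $c$ denote the hook length and the content of a cell of $R$. For $n\le N$, put
$$F(q)=\frac{\prod_{i=1}^{mn}(1-q^i)}{\prod_{\rm cells}(1-q^h)},\qquad
Q(q)=\prod_{\rm cells}\frac{1-q^{N+c}}{1-q^h}.$$

**Corollary 8** (Rhoades). *If $mn=dr$, then $|\mathcal O_r|=F(\zeta)$. If $N=dr$, then $|X|=Q(\zeta)$.*

*Proof.* Suppose first that $d$ divides $m$ or $n$. The hook lengths and the contents are then equidistributed modulo $d$. The hook lengths divisible by $d$ are $d$ times the hook lengths of the quotient [Mac95, I.1, Example 8].

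By (10), $F(\zeta)$ is $r!$ divided by the product of the hook lengths of $R_1,\dots,R_d$. This is the number of standard fillings in Corollary B.

Littlewood's factorization [Mac95, I.5, Example 24] gives
$$s_R(1,\zeta,\dots,\zeta^{N-1})=\pm\prod_j s_{R_j}(1^r).$$
The left side is $Q(\zeta)$ times a power of $\zeta$, and $Q(\zeta)>0$ by (10). Hence $Q(\zeta)=|Y|=|X|$.

Otherwise, let $\sigma,\sigma'\in[d-1]$ be the residues of $n$ and $m$. The number of hook lengths divisible by $d$ is
$$\frac{mn-\sigma\sigma'}d+(\sigma+\sigma'-d)_+<\frac{mn}d.$$
So $F(\zeta)=0$ when $d\mid mn$. The same inequality shows that the $d$-core of $R$ is nonempty, in which case Littlewood's theorem gives $Q(\zeta)=0$. Both agree with Theorem A. ∎

### Proof of Theorem C

Consider order-preserving maps from a finite poset to $\{0,\dots,M\}$. The *toggle* at an element reflects its value in the interval permitted by the other values. *Rowmotion* toggles each element once, from top to bottom. On the staircase it is conjugate to toggling the diagonals from left to right [SW12]; see also [HKP26, §2].

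**Embedding the staircase.** We use the embedding of a triangle in a square from [GR15, Hop20]. Take $N=2n$ and $m=2M$. Setting
$$\pi(u,v)=\lambda_{n+1-u,\;n+v-u}$$
identifies $B_N(R)$ with the order-preserving maps $[n]^2\to\{0,\dots,m\}$. The Bender–Knuth involutions toggle the diagonals, and $\partial$ toggles them from left to right.

For a rectangular tableau $T$, let $T^*$ be obtained by complementing every column in the alphabet and reversing the order of the columns. This involution exchanges $e_i$ and $f_i$ for all $i$ [Fri19, §2]. In the present coordinates it is
$$\pi^*(u,v)=m-\pi(n+1-v,\,n+1-u),$$
and it commutes with $\partial$.

If $T=T^*$, then $\pi=M$ on the line $u+v=n+1$. Above that line, $\pi-M$ is an arbitrary staircase plane partition with entries at most $M$. So it suffices to count
$$X^*=\{T\in X:T^*=T\}$$
for each factorization $2n=dr$.

Define
$$C_{n,m}(q)=\prod_{1\le i<j\le n}\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}},\qquad
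J_{n,m}(q)=\prod_{i=1}^n\frac{1-q^{m+2i-1}}{1-q^{2i-1}}.$$
Then $C_{n,m}$ is the polynomial in Theorem C, and we must show $|X^*|=C_{n,m}(\zeta)$. For $d=1$ this is Proctor's enumeration [Pro88]. MacMahon's product formula for $Q$ gives
$$Q(q)=C_{n,m}(q)^2\,J_{n,m}(q).\tag{11}$$

If $d$ is even, then $J_{n,m}(\zeta)=1$, since both lists of exponents run equally often through the odd residues modulo $d$. If $d$ divides neither $m$ nor $n$, then $d$ is even and $X$ is empty, so (11) gives $C_{n,m}(\zeta)=0$. From now on, assume $d\mid m$ or $d\mid n$.

**Transporting the involution.** We can order the quotient so that $R_{d+1-j}$ has the same width as $R_j$ and their heights add up to $r$.

- If $d\nmid n$, then $d$ is even, and the heights $(r\pm1)/2$ occur equally often.
- If $d\mid n$, then every height is $r/2$. Since $m$ is even, the widths can be arranged palindromically.

The involution $(T_1,\dots,T_d)^*=(T_d^*,\dots,T_1^*)$ of $Y$ exchanges $e_i$ and $f_i$, by the bracket rule. Both involutions send $\mathrm{wt}_i$ to $m-\mathrm{wt}_i$. The uniqueness in Theorem A therefore gives
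$$\Phi(T^*)=\Phi(T)^*.$$
For $r=1$ this is trivial. Thus $X^*$ is in bijection with the tuples satisfying $T_{d+1-j}=T_j^*$ for all $j$.

**Counting.** If $d$ is even, then $|X^*|^2=|X|=C_{n,m}(\zeta)^2$, by Corollary 8 and (11).

If $d$ is odd, the middle rectangle is $k\times m'$, where $k=n/d$, the width $m'$ is even, and $|m-dm'|<d$. Applying Proctor's enumeration and (11) to that rectangle gives
$$|X^*|^2=|X|/J_{k,m'}(1).$$
Both lists of exponents in $J_{n,m}$ are equidistributed modulo $d$. Their multiples of $d$ are $d(m'+2i-1)$ and $d(2i-1)$ respectively, for $1\le i\le k$. So $J_{n,m}(\zeta)=J_{k,m'}(1)$, and again $|X^*|^2=C_{n,m}(\zeta)^2$.

**The sign.** The denominator exponents of $C_{n,m}$ have generating polynomial
$$\Gamma(w)=\tfrac w2\big([n]_w^2-[n]_{w^2}\big),$$
and the numerator exponents have generating polynomial $w^m\Gamma(w)$. Let $w^d=1$. If $w^2=1$, then $w^m=1$. Otherwise $[n]_{w^2}=0$ and $(w^m-1)[n]_w=0$.

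In either case $(w^m-1)\Gamma(w)=0$, so the two multisets of exponents agree modulo $d$. By (10), $C_{n,m}(\zeta)>0$. Therefore $|X^*|=C_{n,m}(\zeta)$. ∎
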